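\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,algorithm,algorithmic}
\newcommand{\ten}[1]{\mathcal{#1}}
\newcommand{\hX}{\widehat{\mathcal X}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\opt}{opt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Sharp Error Bounds for Randomized Tensor Decompositions\\ in the Tucker Format}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Randomized HOSVD and randomized STHOSVD are standard methods for compressing a large tensor in the Tucker format. For $d$ modes, target rank $r$ in each mode, and oversampling parameter $p$, Minster, Saibaba, and Kilmer showed that the expected squared error of either method is at most $d+d\alpha$ times the optimal squared error, where $\alpha=r/(p-1)$. Without changing the algorithms, we lower this constant to $d+\alpha$ for randomized STHOSVD and to $\max\{d+\alpha,1+d\alpha\}$ for randomized HOSVD. If the sequential method postpones truncation until all modes have been sketched, the constant is $\max\{d,1+\alpha\}$. Thus $p\ge 1+r/(d-1)$ already gives the guarantee of the deterministic STHOSVD. We treat unequal ranks as well, and construct tensors showing that the constants are sharp. They are exact when the tensor has an additional uncompressed mode. Otherwise, under mild conditions on the ranks, they are exact or within an additive term that decays exponentially in $d$. As an application, we obtain structure-preserving decompositions whose error is within a factor $1+\varepsilon$ of optimal.
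\end{abstract}

\section{Introduction}
Large multiway arrays arise in simulation, imaging, and data analysis, and they often have to be compressed before they can be used. The Tucker format does this with a small core tensor and one factor matrix per mode. The factors are usually computed by the higher order SVD (HOSVD) \cite{DDV} or its sequentially truncated version (STHOSVD) \cite{VVM}. For a tensor $\ten X$ with $d$ modes, both have squared error at most $d\cdot\opt^2(\ten X)$, where $\opt(\ten X)$ is the error of a best approximation of the target rank $\mathbf r=(r_1,\dots,r_d)$.

For large tensors, each SVD is replaced by a randomized SVD with $r_j+p$ Gaussian samples. The resulting algorithms are called R-HOSVD and R-STHOSVD. Minster, Saibaba, and Kilmer \cite[Theorems 3.1 and 3.2]{MSK} proved that both satisfy
\begin{equation}\label{eq:old}
\E\|\ten X-\hX\|^2\le\Big(d+\sum_{j=1}^d\alpha_j\Big)\opt^2(\ten X),\qquad \alpha_j=\frac{r_j}{p-1}.
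\end{equation}
(They state the resulting bound on $\E\|\ten X-\hX\|$; their proofs give \eqref{eq:old}.) The argument adds up $d$ matrix bounds and charges every mode for the whole optimal error. It cannot distinguish the two algorithms. We show that \eqref{eq:old} is not sharp for either algorithm when $d\ge2$, and that their worst cases are very different.

\paragraph{Contributions and Contents}
Section~\ref{sec:back} fixes notation, and Section~\ref{sec:rsvd} proves the matrix inequalities that we need. Section~\ref{sec:main} contains the main results. With $\alpha=\max_j\alpha_j$, they replace the constant in \eqref{eq:old} by
\[
\min\{1,\alpha\}+\sum_{j=1}^d\max\{1,\alpha_j\}\quad\text{for R-HOSVD},\qquad
\max_{1\le j\le d}\,(j+\alpha_j)\quad\text{for R-STHOSVD}.
\]
We also treat three common variants; see Table~\ref{tab}. Section~\ref{sec:lower} gives lower bounds. If the tensor has one further mode that is left uncompressed, all five constants are the exact worst-case ratios for every $d$, all $r_j\ge2$, and all $p\ge2$. If every mode is compressed, they are exact in the ranges listed in Theorem~\ref{thm:sharp}(b). In the other ranges, which include R-STHOSVD with equal ranks, we determine the worst case only up to a small additive term. Section~\ref{sec:sp} applies the results to decompositions whose core is a subtensor of $\ten X$.

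\begin{table}[ht]\centering
\caption{Constants $C$ in $\E\|\ten X-\hX\|^2\le C\opt^2(\ten X)$ when all $r_j=r$ and $\alpha=r/(p-1)$. In the third column, the first two entries are from \cite{MSK}, and the others follow from the same argument.}\label{tab}
\smallskip
\begin{tabular}{l|c|c|c}
Algorithm & Output rank & Mode-by-mode bound & This paper\\\hline
R-HOSVD & $r$ & $d+d\alpha$ & $\max\{d+\alpha,\,1+d\alpha\}$\\
R-STHOSVD & $r$ & $d+d\alpha$ & $d+\alpha$\\
R-HOSVD, untruncated & $r+p$ & $d+d\alpha$ & $1+d\alpha$\\
R-STHOSVD, untruncated & $r+p$ & $d+d\alpha$ & $1+\alpha$\\
R-STHOSVD, deferred truncation & $r$ & $2d+d\alpha$ & $\max\{d,\,1+\alpha\}$
\end{tabular}
\end{table}

\paragraph{Related Work}
Randomized Tucker algorithms were proposed in \cite{ZCX,CW}, and deferred truncation is used in \cite{MLB}; see also \cite{SGLTU}. The recent surveys \cite{PM,EKN} give bounds of the mode-by-mode type, and to our knowledge \eqref{eq:old} is the best earlier guarantee for R-HOSVD and R-STHOSVD. Fahrbach and Ghadiri \cite{FG} showed that the factor $d$ is sharp for the deterministic algorithms. For matrices, the factor $1+r/(p-1)$ is due to Halko, Martinsson, and Tropp \cite{HMT}, and Epperly and Webber \cite{EW} gave its sharp form. Our hard tensors combine the greedy trap of \cite{FG} with the two-level spectra of \cite{WC,EW}.

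Our analysis compares the expected sketch projector with a resolvent. This comparison, and the use of rank-one updates to prove it, go back to Derezi\'nski, Liang, Liao, and Mahoney \cite{DLLM} and Derezi\'nski and Rebrova \cite{DR}. Their estimates have correction factors that depend on the stable rank or the dimension, so we prove a one-sided version without such factors. Charging the error to the part of the residual that is discarded is familiar from the analysis of Frequent Directions \cite{GP}. Earlier work on structure-preserving decompositions is discussed in Section~\ref{sec:sp}.

\section{Background}\label{sec:back}
\subsection{Notation and preliminaries}
Let $\ten X\in\R^{I_1\times\dots\times I_d}$. We write $X_{(j)}$ for its mode-$j$ unfolding, $\times_j$ for the mode-$j$ product, $\|\cdot\|$ for the Frobenius norm, and $[d]=\{1,\dots,d\}$. The Loewner order is denoted by $\preceq$. If $0\preceq M_j\preceq M_j'$ for all $j$, then $\bigotimes_jM_j\preceq\bigotimes_jM_j'$. A Gaussian matrix has independent $N(0,1)$ entries.

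We allow $\ten X$ to have an extra mode $d+1$, which carries no rank constraint and is left untouched by the algorithms. We call this \emph{partial compression}, and the case without an extra mode \emph{full compression}. The proofs of our upper bounds are the same in both cases.

\begin{lemma}[{\cite[Theorem 5.1]{VVM}}]\label{lem:proj}
For orthogonal projectors $\Pi_1,\dots,\Pi_d$,
\[
\Big\|\ten X-\ten X\bigtimes_{j=1}^d\Pi_j\Big\|^2=\sum_{j=1}^d\Big\|\ten X\bigtimes_{i<j}\Pi_i\times_j(I-\Pi_j)\Big\|^2\le\sum_{j=1}^d\|(I-\Pi_j)X_{(j)}\|^2 .
\]
\end{lemma}

\subsection{Best Approximation}
A tensor $\ten S$ has rank at most $\mathbf r$ if $\rank S_{(j)}\le r_j$ for all $j\in[d]$. The minimum $\opt(\ten X)$ of $\|\ten X-\ten S\|$ over such tensors is attained \cite{Hack}. By the Eckart--Young theorem,
\[
\Delta_j^2:=\sum_{i>r_j}\sigma_i^2(X_{(j)})\le\opt^2(\ten X).
\]
The deterministic STHOSVD has squared error at most $\sum_j\Delta_j^2\le d\cdot\opt^2(\ten X)$ \cite[Theorem 6.5]{VVM}.

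\subsection{Randomized SVD}
Fix a matrix $X$, a rank $r\ge1$, and an oversampling parameter $p\ge2$. Put $\ell=r+p$ and $\alpha=r/(p-1)$, and let $\Omega$ be Gaussian with $\ell$ columns. We describe the randomized SVD by two orthogonal projectors:
\begin{itemize}
\item $Q$ projects onto the range of $X\Omega$;
\item $P\preceq Q$ projects onto the span of the leading $r$ left singular vectors of $QX$ (all of them if $\rank QX<r$).
\end{itemize}
Thus $PX$ is a best rank-$r$ approximation of $QX$. If $\rank X\le\ell$, then almost surely $Q$ projects onto the range of $X$. Padding a basis with further orthonormal columns in this case changes none of the approximations below. Apart from ties between singular values, the law of $(Q,P)$ depends on $X$ only through $XX^\top$.

For $K\succeq0$ and $\gamma\ge0$, let $f_\gamma(K)=K(K+\gamma I)^\dagger$. This equals $I-\gamma(K+\gamma I)^{-1}$ for $\gamma>0$, and is the projector onto the range of $K$ for $\gamma=0$. In both cases,
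\begin{equation}\label{eq:f}
0\preceq L\preceq K\ \Longrightarrow\ f_\gamma(L)\preceq f_\gamma(K),\qquad\text{and}\qquad X^\top\big(I-f_\gamma(XX^\top)\big)X\preceq\gamma I .
\end{equation}

\section{Residual bounds for the randomized SVD}\label{sec:rsvd}
Suppose that $X=S+N$ with $\rank S\le r$. The standard analysis bounds the error in terms of $\|N\|$. In this section we bound it in terms of $\|(I-Q)N\|$, the part of $N$ that the sketch discards. We begin with a scalar inequality.

\begin{lemma}\label{lem:mills}
Let $w\sim N(0,1)$ and $\kappa\ge0$, and let $c>0$ be a random variable independent of $w$ with $\E[1/c]<\infty$. Put $D=c+\kappa w^2$, $h=\E[1/D]$, and $a=\E[w^2/D]$. Then $h-a\ge\kappa ha$.
\end{lemma}
\begin{proof}
The case $\kappa=0$ is trivial. Let $\kappa>0$, and first let $c$ be constant. Put $x=\sqrt{c/\kappa}$ and $R=e^{x^2/2}\int_x^\infty e^{-v^2/2}\,dv$. The substitution $1+2s=v^2/x^2$ gives
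\[
\kappa h=\int_0^\infty e^{-x^2s}(1+2s)^{-1/2}\,ds=\frac Rx,\qquad \kappa a=1-ch=1-xR .
\]
The claim $a\le h/(1+\kappa h)$ is therefore equivalent to $R^2+xR\ge1$. This is Birnbaum's inequality $R\ge(\sqrt{x^2+4}-x)/2$ for the Mills ratio \cite{Birn}. For random $c$, apply this conditionally and use the concavity of $h\mapsto h/(1+\kappa h)$.
\end{proof}

\begin{lemma}\label{lem:ridge}
Let $\gamma=\E\|(I-Q)X\|^2/(\ell-1)$. Then $\E Q\succeq f_\gamma(XX^\top)$.
\end{lemma}
\begin{proof}
If $\rank X\le\ell$, then $\gamma=0$ and equality holds. Otherwise, by the compact SVD and rotational invariance, we may assume that $X$ is a positive diagonal matrix of order greater than $\ell$. Changing the sign of a row of $\Omega$ shows that $\E Q$ is diagonal. Since the order of the diagonal entries is arbitrary, it suffices to write $X=\diag(\sqrt\lambda,X')$ and prove $\E Q_{11}\ge\lambda/(\lambda+\gamma)$.

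Let $g^\top$ be the first row of $\Omega$. Multiplying $\Omega$ on the right by an orthogonal matrix that depends only on $g$ does not change $Q$. It brings $\Omega$ to the form
\[
\begin{bmatrix}\|g\|&0\\ z&\Omega'\end{bmatrix},
\]
where $g$, $z$, $\Omega'$ are independent and Gaussian. Let $Q'$ project onto the range of $X'\Omega'$, and put $C=(I-Q')X'\ne0$. Then
\[
Q=\diag(0,Q')+\frac{yy^\top}{D},\qquad y=\begin{bmatrix}\sqrt\lambda\|g\|\\ Cz\end{bmatrix},\qquad D=\|y\|^2 .
\]
Condition on $\Omega'$, and write $\E'$ for the conditional expectation. Let $\kappa_i$ be the eigenvalues of $C^\top C=X'^\top C$, and let $w_i$ be the coordinates of $z$ in an orthonormal eigenbasis. Then $D=\lambda\|g\|^2+\sum_i\kappa_iw_i^2$, $Q_{11}=\lambda\|g\|^2/D$, and
\begin{equation}\label{eq:res}
\|(I-Q)X\|^2=\lambda(1-Q_{11})+\sum_i\kappa_i\Big(1-\frac{\kappa_iw_i^2}{D}\Big).
\end{equation}
Put $q=\E'Q_{11}$, $h=\E'[1/D]$, and $a_i=\E'[w_i^2/D]$. These are finite because $\ell\ge3$, and $\sum_i\kappa_ia_i=1-q$. Lemma~\ref{lem:mills} gives
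\begin{equation}\label{eq:ha}
h-a_i\ge\kappa_iha_i\qquad\text{for all }i.
\end{equation}
We use \eqref{eq:ha} twice. First, it says that $1-\kappa_ia_i\ge a_i/h$, so \eqref{eq:res} yields
\begin{equation}\label{eq:one}
\E'\|(I-Q)X\|^2\ge(1-q)(\lambda+1/h).
\end{equation}
Second, Gaussian integration by parts in $w_i$ and in the coordinates of $g$ gives
\[
h-a_i=2\E'\frac{\kappa_iw_i^2}{D^2},\qquad \frac q\lambda=\ell h-2\E'\frac{\lambda\|g\|^2}{D^2}.
\]
Each of these two integrands is at most $1/D$, hence integrable. Substituting $\lambda\|g\|^2=D-\sum_i\kappa_iw_i^2$ and using \eqref{eq:ha},
\[
\frac q\lambda=(\ell-2)h+\sum_i(h-a_i)\ge(\ell-1-q)h .
\]
Equivalently, $\lambda+1/h\ge(\ell-1)\lambda/q$. With \eqref{eq:one}, this gives $\E'\|(I-Q)X\|^2\ge(\ell-1)\lambda(1/q-1)$. Averaging over $\Omega'$ and applying Jensen's inequality, we obtain $\gamma\ge\lambda(1/\E Q_{11}-1)$, as required.
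\end{proof}

\begin{theorem}\label{thm:step}
Let $X=S+N$ with $\rank S\le r$, and put $u=(p-1)\gamma$ with $\gamma$ as in Lemma~\ref{lem:ridge}. Then
\begin{align}
u&\le\E\|(I-Q)N\|^2\le\E\|(I-P)N\|^2,\label{eq:u}\\
\E\|(I-Q)X\|^2&=(1+\alpha)u,\label{eq:Q}\\
\E\|(Q-P)X\|^2&\le\|N\|^2-u,\label{eq:QP}\\
\E\|(I-P)X\|^2&\le\|N\|^2+\alpha u.\label{eq:P}
\end{align}
\end{theorem}
\begin{proof}
Let $\Theta$ be the orthogonal projector onto the row space of $S$. By Lemma~\ref{lem:ridge} and \eqref{eq:f}, $\E[X^\top(I-Q)X]\preceq\gamma I$, and so $\E\|(I-Q)X\Theta\|^2\le r\gamma$. Since $X(I-\Theta)=N(I-\Theta)$,
\[
(\ell-1)\gamma=\E\|(I-Q)X\Theta\|^2+\E\|(I-Q)N(I-\Theta)\|^2\le r\gamma+\E\|(I-Q)N\|^2 .
\]
Together with $P\preceq Q$, this proves \eqref{eq:u}. Equation \eqref{eq:Q} is the definition of $u$. Next, $PX$ is a best rank-$r$ approximation of $QX$, and $\rank QS\le r$. Hence
\[
\|(Q-P)X\|^2\le\|QN\|^2=\|N\|^2-\|(I-Q)N\|^2,
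\]
and \eqref{eq:QP} follows from \eqref{eq:u}. Adding \eqref{eq:Q} and \eqref{eq:QP} gives \eqref{eq:P}.
\end{proof}

Since $u\le\|N\|^2$, this theorem contains the known bounds for the randomized SVD without and with truncation \cite{HMT,ZSKA}. What it adds is that the sampling penalty $\alpha u$ is paid only on the discarded part of $N$.

\section{Randomized HOSVD/STHOSVD}\label{sec:main}
\subsection{Algorithms}
From now on, $p\ge2$, $\ell_j=r_j+p$, $\alpha_j=r_j/(p-1)$, and $\alpha=\max_j\alpha_j$. The Gaussian matrices $\Omega_1,\dots,\Omega_d$ are independent, and $\Omega_j$ has $\ell_j$ columns. We number the modes in the order in which they are processed. Algorithms~\ref{alg:h} and~\ref{alg:st} are those analyzed in \cite{MSK}. Both return $\hX=\ten G\bigtimes_{j=1}^dA_j$.

\begin{algorithm}[ht]
\caption{R-HOSVD}\label{alg:h}
\begin{algorithmic}[1]
\FOR{$j=1:d$}
\STATE Compute $Q_j$ and $P_j$ by the randomized SVD of $X_{(j)}$ with rank $r_j$ and test matrix $\Omega_j$
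\STATE Let $A_j$ be an orthonormal basis for the range of $P_j$
\ENDFOR
\STATE $\ten G\leftarrow\ten X\bigtimes_{j=1}^dA_j^\top$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{R-STHOSVD}\label{alg:st}
\begin{algorithmic}[1]
\STATE $\ten G\leftarrow\ten X$
\FOR{$j=1:d$}
\STATE Compute $Q_j$ and $P_j$ by the randomized SVD of $G_{(j)}$ with rank $r_j$ and test matrix $\Omega_j$
\STATE Let $A_j$ be an orthonormal basis for the range of $P_j$, and update $\ten G\leftarrow\ten G\times_jA_j^\top$
\ENDFOR
\end{algorithmic}
\end{algorithm}

The \emph{untruncated} version of either algorithm takes $A_j$ to be a basis for the range of $Q_j$, and returns a tensor of rank at most $(\ell_1,\dots,\ell_d)$. R-STHOSVD with \emph{deferred truncation} \cite[Algorithm 4.2]{MLB} runs the untruncated version and then compresses the core to rank $\mathbf r$ by the deterministic STHOSVD.

\subsection{Error Analysis}
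We bound the expected squared error. Bounds on $\E\|\ten X-\hX\|$ follow by taking square roots.

\begin{theorem}[Randomized HOSVD]\label{thm:h}
The output of Algorithm~\ref{alg:h} satisfies
\begin{align*}
\E\|\ten X-\hX\|^2&\le\min\{1,\alpha\}\opt^2(\ten X)+\sum_{j=1}^d\max\{1,\alpha_j\}\Delta_j^2\\
&\le\Big(\min\{1,\alpha\}+\sum_{j=1}^d\max\{1,\alpha_j\}\Big)\opt^2(\ten X).
\end{align*}
The output of the untruncated version satisfies
\[
\E\|\ten X-\hX\|^2\le\opt^2(\ten X)+\sum_{j=1}^d\alpha_j\Delta_j^2\le\Big(1+\sum_{j=1}^d\alpha_j\Big)\opt^2(\ten X).
\]
\end{theorem}
\begin{proof}
Let $\gamma_j$ and $u_j=(p-1)\gamma_j$ be the quantities of Theorem~\ref{thm:step} for $X_{(j)}$. Applying that theorem with $S$ the truncated SVD of $X_{(j)}$ gives
\begin{equation}\label{eq:uj}
0\le u_j\le\Delta_j^2,\qquad \E\|(Q_j-P_j)X_{(j)}\|^2\le\Delta_j^2-u_j .
\end{equation}

Now let $\ten S$ be a best approximation of $\ten X$. It is the orthogonal projection of $\ten X$ onto any linear space that contains $\ten S$ and consists of tensors of rank at most $\mathbf r$. We use two such spaces. Let $\Pi_j$ project onto the range of $S_{(j)}$. The space of all tensors $\ten Z\bigtimes_j\Pi_j$ gives
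\[
\ten S=\ten X\bigtimes_j\Pi_j,\qquad \|\ten X\|^2-\|\ten S\|^2=\opt^2(\ten X).
\]
For fixed $j$, the space of all tensors $\ten S\times_jC$ with $C\in\R^{I_j\times I_j}$ gives $S_{(j)}=X_{(j)}\Theta_j$, where $\Theta_j$ projects onto the row space of $S_{(j)}$. Hence $S_{(j)}S_{(j)}^\top\preceq X_{(j)}X_{(j)}^\top$. By Lemma~\ref{lem:ridge} and \eqref{eq:f},
\[
\E Q_j\succeq M_j:=f_{\gamma_j}\big(S_{(j)}S_{(j)}^\top\big)=\Pi_jM_j\Pi_j .
\]
Put $\ten Y=\ten X\bigtimes_jQ_j$. The $Q_j$ are independent, so
\begin{align*}
\E\|\ten Y\|^2=\Big\langle\ten X,\ten X\bigtimes_j\E Q_j\Big\rangle
&\ge\Big\langle\ten X,\ten X\bigtimes_jM_j\Big\rangle=\Big\langle\ten S,\ten S\bigtimes_jM_j\Big\rangle\\
&\ge\|\ten S\|^2-\sum_j\tr\big(S_{(j)}^\top(I-M_j)S_{(j)}\big)\ge\|\ten S\|^2-\sum_jr_j\gamma_j .
\end{align*}
The second line uses $\prod_jx_j\ge1-\sum_j(1-x_j)$ for eigenvalues $x_j\in[0,1]$ of the $M_j$, followed by \eqref{eq:f} and $\rank S_{(j)}\le r_j$. Since $r_j\gamma_j=\alpha_ju_j$, we have shown
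\begin{equation}\label{eq:B1}
\E\|\ten X-\ten Y\|^2\le\opt^2(\ten X)+\sum_j\alpha_ju_j .
\end{equation}
With \eqref{eq:uj}, this proves the bound for the untruncated version.

Lemma~\ref{lem:proj} and \eqref{eq:Q} give a second bound,
\begin{equation}\label{eq:B2}
\E\|\ten X-\ten Y\|^2\le\sum_j(1+\alpha_j)u_j .
\end{equation}
Since $P_j\preceq Q_j$, the output of Algorithm~\ref{alg:h} is $\hX=\ten Y\bigtimes_jP_j$, and $\ten Y-\hX$ is orthogonal to $\ten X-\ten Y$. By Lemma~\ref{lem:proj} and \eqref{eq:uj},
\begin{equation}\label{eq:B3}
\E\|\ten Y-\hX\|^2\le\sum_j\E\|(Q_j-P_j)X_{(j)}\|^2\le\sum_j(\Delta_j^2-u_j).
\end{equation}
Let $\theta=\min\{1,\alpha\}$. Adding $\theta$ times \eqref{eq:B1} and $1-\theta$ times \eqref{eq:B2} to \eqref{eq:B3} yields
\[
\E\|\ten X-\hX\|^2\le\theta\opt^2(\ten X)+\sum_j\big(\Delta_j^2+(\alpha_j-\theta)u_j\big).
\]
Finally, $\alpha_j-\theta\le\max\{\alpha_j-1,0\}$ and $0\le u_j\le\Delta_j^2$.
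\end{proof}

In the sequential algorithm, the part of the optimal residual that is discarded in one mode is absent in all later modes. It therefore incurs the sampling penalty only once.

\begin{theorem}[Randomized STHOSVD]\label{thm:st}
The output of Algorithm~\ref{alg:st} satisfies
\[
\E\|\ten X-\hX\|^2\le\max_{1\le j\le d}\Big(j+\frac{r_j}{p-1}\Big)\opt^2(\ten X).
\]
The constant can be replaced by $1+\alpha$ for the untruncated version, and by $\max\{d,1+\alpha\}$ for deferred truncation.
\end{theorem}
\begin{proof}
Write $\ten X=\ten S+\ten N$, where $\ten S$ is a best approximation. Let $\ten G^{(j)}$, $\ten S^{(j)}$, and $\ten N^{(j)}$ be obtained by applying $\bigtimes_{i\le j}A_i^\top$ to $\ten X$, $\ten S$, and $\ten N$. Then $\ten G^{(j)}=\ten S^{(j)}+\ten N^{(j)}$, and $\ten S^{(j)}$ has rank at most $\mathbf r$. Put
\[
\nu_j=\E\|\ten N^{(j)}\|^2,\qquad \delta_j=\nu_{j-1}-\nu_j=\E\big\|(I-A_jA_j^\top)N^{(j-1)}_{(j)}\big\|^2 .
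\]
These numbers are nonnegative, and
\begin{equation}\label{eq:budget}
\delta_1+\dots+\delta_d+\nu_d=\opt^2(\ten X).
\end{equation}
By the equality in Lemma~\ref{lem:proj},
\[
\E\|\ten X-\hX\|^2=\sum_je_j,\qquad e_j=\E\big\|(I-A_jA_j^\top)G^{(j-1)}_{(j)}\big\|^2 .
\]
Condition on $\Omega_1,\dots,\Omega_{j-1}$, apply Theorem~\ref{thm:step} to $G^{(j-1)}_{(j)}=S^{(j-1)}_{(j)}+N^{(j-1)}_{(j)}$, and then average.

For Algorithm~\ref{alg:st}, we have $A_jA_j^\top=P_j$, so \eqref{eq:P} and \eqref{eq:u} give $e_j\le\nu_{j-1}+\alpha_j\delta_j$. Since $\nu_{j-1}=\delta_j+\dots+\delta_d+\nu_d$,
\[
\sum_{j=1}^de_j\le\sum_{j=1}^d(j+\alpha_j)\delta_j+d\,\nu_d .
\]
The first claim now follows from \eqref{eq:budget}.

For the untruncated version, we have $A_jA_j^\top=Q_j$, so \eqref{eq:Q} and \eqref{eq:u} give $e_j\le(1+\alpha_j)\delta_j$. Hence $\sum_je_j\le(1+\alpha)\sum_j\delta_j$, which proves the second claim.

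For deferred truncation, the error made on the core is orthogonal to the error of the untruncated version. Its square is at most $d\cdot\opt^2(\ten G^{(d)})\le d\|\ten N^{(d)}\|^2$. The total expected squared error is therefore at most $(1+\alpha)\sum_j\delta_j+d\,\nu_d$, and \eqref{eq:budget} completes the proof.
\end{proof}

We add three remarks. First, for $d=5$, $r=20$, and $p=5$, the constant in \eqref{eq:old} is $30$. The new constants are $26$ for R-HOSVD, $10$ for R-STHOSVD, and $6$ for deferred truncation. Second, the core may be compressed by any method whose squared error is within a factor $c$ of optimal. The same proof then gives the constant $\max\{c,1+\alpha\}$. Third, the spectrum-dependent bound $\sum_j(1+\alpha_j)\Delta_j^2$ of \cite{MSK} remains valid, and it can be the smaller bound for a particular tensor.

\subsection{Computational Cost}
The new bounds allow smaller sketches for the same guarantee. Let all ranks equal $r$, and let $d\ge2$. To obtain the constant $d(1+\varepsilon)$, the bound \eqref{eq:old} requires $p-1\ge r/\varepsilon$, whereas Theorem~\ref{thm:st} requires only $p-1\ge r/(d\varepsilon)$. With deferred truncation, $p-1\ge r/(d-1)$ gives exactly the deterministic constant $d$. For a dense $I\times\dots\times I$ tensor and $\ell=r+p\le I/2$, both sequential methods cost $O(\ell I^d)$ operations, compared with $O(I^{d+1})$ for STHOSVD.

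\paragraph{Processing order}
Unlike \eqref{eq:old}, the constant $\max_j(j+\alpha_j)$ depends on the order of the modes. Exchanging two modes so that the larger rank comes first never increases it, so it is smallest when the ranks are nonincreasing. The dependence is real. For $p=3$, Theorem~\ref{thm:sharp}(b) below shows that the worst-case ratio is exactly $11$ for ranks $(20,10,10)$ and exactly $12$ for ranks $(10,20,10)$.

\section{Worst-case tensors}\label{sec:lower}
For fixed $d$, $\mathbf r$, and $p$, the \emph{worst-case ratio} of an algorithm is the supremum of $\E\|\ten X-\hX\|^2/\opt^2(\ten X)$ over tensors of all sizes with $\opt(\ten X)>0$.

\subsection{Construction}
Choose disjoint sets $W,T\subseteq[d]$, integers $1\le k\le p\le m$ with $k<r_j$ for $j\in W$, and $0<\eta<1$. In the modes of $W$, the residual will displace part of the signal. In the modes of $T$, it will perturb the sketch. Split the indices of each mode $j$ into sets $H_j$, $V_j$, $F_j$ with the following sizes.
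\begin{center}
\begin{tabular}{l|c|c|c}
Mode & $|H_j|$ & $|V_j|$ & $|F_j|$\\\hline
$j\in W$ & $r_j-k$ & $k$ & $k$\\
$j\in T$ & $r_j$ & $0$ & $m$\\
other $j\in[d]$ & $r_j$ & $0$ & free\\
extra mode, if present & free & $0$ & free
\end{tabular}
\end{center}
Zero slices can be appended to meet any lower bound on the mode sizes. Assume that there are at least two modes and that
\begin{equation}\label{eq:room}
r_j\le\prod_{i\ne j}|H_i|\qquad\text{for all }j\in W\cup T .
\end{equation}
We use three kinds of tensors.
\begin{enumerate}
\item The tensor $\ten B$ is supported on $\prod_iH_i$, and $\rank B_{(j)}=|H_j|$ for $j\in W\cup T$. By \eqref{eq:room}, a generic tensor with this support will do.
\item For $j\in W$, the tensor $\ten D_j$ is supported on $V_j\times\prod_{i\ne j}H_i$. The $k$ nonzero rows of its mode-$j$ unfolding have squared norm $(1-\eta)/k$, and are orthogonal to each other and to the rows of $B_{(j)}$. This is possible by \eqref{eq:room}.
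\item The tensor $\ten N$ has norm $1$ and is supported on $\prod_iF_i$. For $j\in W\cup T$, the $|F_j|$ nonzero rows of $N_{(j)}$ are orthogonal and have equal norms.
\end{enumerate}
Such a tensor $\ten N$ exists in each of the following cases.
\begin{itemize}
\item[(N1)] $k=1$, at least two modes lie outside $W$, and $m$ is arbitrary. Take $\ten N$ diagonal in the modes outside $W$, with $m$ entries equal to $m^{-1/2}$.
\item[(N2)] There is no extra mode, $T=\{j\}$, $W=[d]\setminus\{j\}$, and $m=k^{d-1}$. Take the nonzero block of $N_{(j)}$ to be $m^{-1/2}I_m$.
\item[(N3)] $k=1$ and $W=[d]$. Take a single nonzero entry.
\end{itemize}
For $t>0$, define
\[
\ten X_t=t\ten B+\sum_{j\in W}\ten D_j+\ten N .
\]
The tensor $\ten X_t-\ten N$ is supported on $\prod_j(H_j\cup V_j)$, and $|H_j\cup V_j|=r_j$ for $j\in[d]$. Hence $\opt(\ten X_t)\le1$. By the supports and the orthogonality conditions, the Gram matrix of the mode-$j$ unfolding of $\ten X_t$ is
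\begin{equation}\label{eq:gram}
\diag\Big(K_j,\ \frac{1-\eta}{k}I_k,\ \frac1kI_k\Big)\quad(j\in W),\qquad\diag\Big(K_j,\ \frac1mI_m\Big)\quad(j\in T).
\end{equation}
Here $K_j$ is the positive definite $H_j\times H_j$ block of $t^2B_{(j)}B_{(j)}^\top$, plus a positive semidefinite matrix that does not depend on $t$. The same description holds if some of the $\ten D_i$ with $i\ne j$ are deleted.

For $j\in W$, the unfolding has rank $r_j+k\le\ell_j$, so $Q_j$ discards nothing. For large $t$, the projector $P_j$ is then the coordinate projector onto $H_j\cup F_j$. It deletes $\ten D_j$ and nothing else. The modes in $T$ are described by the following matrix lemma, in which $\alpha=r/(p-1)$.

\begin{lemma}\label{lem:limit}
Let $XX^\top=\diag(K,m^{-1}I_m)$, where $K$ is $r\times r$ and $m\ge p$. Put $\vartheta=1-p/m$, and let $\mu=\lambda_{\min}(K)\to\infty$. For $Z\in\{P,Q\}$, we have $\E[I-Z]=\diag(C,C')$, where
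\[
\tr C\le\frac{1+\alpha}{\mu},\qquad\liminf\tr(CK)\ge\vartheta\alpha,\qquad
\liminf\frac{\tr C'}{m}\ge\begin{cases}1,&Z=P,\\ \vartheta,&Z=Q.\end{cases}
\]
\end{lemma}
\begin{proof}
We may take $X=\diag(K^{1/2},m^{-1/2}I_m)$. Let $\Omega_1$ consist of the first $r$ rows of $\Omega$, and $\Omega_2$ of the rest. Almost surely $\Omega_1$ has rank $r$. For $\mu>1/m$ this implies $\sigma_r^2(QX)>1/m\ge\sigma_{r+1}^2(QX)$, so $P$ is uniquely defined. Replacing $\Omega_2$ by $-\Omega_2$ shows that $\E Z$ is block diagonal.

By Theorem~\ref{thm:step}, $\mu\tr C\le\tr(CK)\le\E\|(I-Z)X\|^2\le1+\alpha$. The bounds on $\tr C'$ follow from this and from $\tr C+\tr C'=r+m-\E\tr Z$, because $\tr P\le r$ and $\tr Q\le r+p$.

Since $Z\preceq Q$,
\[
\tr(CK)\ge\E\Big\|(I-Q)\begin{bmatrix}K^{1/2}\\0\end{bmatrix}\Big\|^2\ge\E\min_{Y\in\R^{\ell\times r}}\Big(\mu\|I-\Omega_1Y\|^2+\frac1m\|\Omega_2Y\|^2\Big).
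\]
The minimizers stay bounded as $\mu\to\infty$, because $\Omega$ has full column rank. Hence the minimum increases to $m^{-1}\min\{\|\Omega_2Y\|^2:\Omega_1Y=I\}$. The feasible matrices are $Y=\Omega_1^\dagger+\Gamma Y'$, where $\Gamma$ is an orthonormal basis of $\ker\Omega_1$. Given $\Omega_1$, the matrix $\Omega_2\Omega_1^\dagger$ is independent of $\Omega_2\Gamma$, whose range has dimension $p$. The limit therefore has conditional expectation $\vartheta\|\Omega_1^\dagger\|^2$. We conclude by monotone convergence and the identity $\E\|\Omega_1^\dagger\|^2=r/(p-1)$ \cite[Proposition 10.1]{HMT}.
\end{proof}

\subsection{Error Analysis}
\begin{theorem}[Sharpness]\label{thm:sharp}
Consider the five constants multiplying $\opt^2(\ten X)$ in the final bounds of Theorems~\ref{thm:h} and~\ref{thm:st}.
\begin{enumerate}
\item[(a)] For partial compression with $d\ge1$ and all $r_j\ge2$, each constant equals the worst-case ratio.
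\item[(b)] For full compression, assume that $d\ge3$ and $r_j\le\prod_{i\ne j}(r_i-1)$ for all $j$. (Equal ranks $r\ge3$ satisfy this.) The constant equals the worst-case ratio for
\begin{itemize}
\item untruncated R-HOSVD, always;
\item R-HOSVD, if $\alpha_j\ge1$ for at least two modes;
\item R-STHOSVD, if $\max_j(j+\alpha_j)$ is attained at some $j<d$;
\item R-STHOSVD without truncation or with deferred truncation, if $\alpha=\alpha_j$ for some $j<d$.
\end{itemize}
In all cases the worst-case ratio of R-STHOSVD is at least $\max_{j<d}(j+\alpha_j)$.
\item[(c)] For full compression with $d\ge3$, let $k<\min_jr_j$ be an integer with $1\le k\le p\le k^{d-1}$ and $r_j\le\prod_{i\ne j}(r_i-k)$ for all $j$. Then each constant exceeds the worst-case ratio by at most $(1+\alpha)p/k^{d-1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first bound from below the expected squared error on $\ten X_t$ as $t\to\infty$ and then $\eta\to0$. As before, $\vartheta=1-p/m$.

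\emph{R-HOSVD.} Let $W\cup T=[d]$ with $T\ne\emptyset$. By independence, the expected squared error is $\langle\ten X_t,\ten X_t-\ten X_t\bigtimes_j\E P_j\rangle$. Each $\E P_j$ is block diagonal with respect to $H_j,V_j,F_j$, so $t\ten B$, the $\ten D_j$, and $\ten N$ contribute separately. Each $\ten D_j$ contributes $1-\eta$. For $j\in T$, let $C_j$ and $C_j'$ be the blocks given by Lemma~\ref{lem:limit}. The contribution of $\ten N$ is at least $\tr C_j'/m\ge1-o(1)$ for any $j\in T$. Since $C_j=O(t^{-2})$, the contribution of $t\ten B$ is
\[
t^2\Big\langle\ten B,\ten B-\ten B\bigtimes_{j\in T}(I-C_j)\Big\rangle=\sum_{j\in T}\tr(C_jK_j)+O(t^{-2}).
\]
The worst-case ratio is therefore at least
\begin{equation}\label{eq:L1}
|W|+1+\vartheta\sum_{j\in T}\alpha_j .
\end{equation}
For the untruncated version, the same calculation with $T=[d]$ gives $\vartheta(1+\sum_j\alpha_j)$.

\emph{R-STHOSVD.} Let $W=[j-1]$ and $T=\{j\}$. The first $j-1$ steps delete $\ten D_1,\dots,\ten D_{j-1}$. Step $j$ then sees the second Gram matrix in \eqref{eq:gram}, and its expected squared error is $\tr(C_jK_j)+\tr C_j'/m$. The squared errors of the steps add, so the worst-case ratio is at least
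\begin{equation}\label{eq:L2}
j+\vartheta\alpha_j .
\end{equation}
Without truncation, the first $j-1$ steps discard nothing, and step $j$ gives the lower bound $\vartheta(1+\alpha_j)$. This also applies to deferred truncation, which can only increase the error. For deferred truncation we may alternatively take $W=[d]$ and (N3). Then sketching discards nothing, the final STHOSVD deletes every $\ten D_j$, and the ratio is at least $d$.

It remains to choose the parameters. For R-HOSVD, take $T=\{j:\alpha_j\ge1\}$ if this set is nonempty. Otherwise take $T=\{j\}$ with $\alpha_j=\alpha$. For R-STHOSVD and its variants, take the index $j$ that attains the maximum in the constant. If $\vartheta$ is replaced by $1$, the lower bounds then equal the five constants.

In case (a), take $k=1$, and satisfy \eqref{eq:room} by making $H_{d+1}$ large. Whenever $T\ne\emptyset$, at least two modes lie outside $W$, so (N1) allows $m\to\infty$ and $\vartheta\to1$. In case (b), the hypothesis gives \eqref{eq:room} for $k=1$. Now (N1) applies if $|T|\ge2$, or if $W=[j-1]$ with $j<d$. These are the cases listed. In case (c), the hypothesis of (b) also holds. In every case not covered by (b), we have $|T|=1$ and $W=[d]\setminus T$. We use (N2), for which $1-\vartheta=p/k^{d-1}$.
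\end{proof}

For equal ranks $r\ge3$ and $d\ge3$, the worst-case ratio of R-STHOSVD under full compression lies in $[d-1+\alpha,\,d+\alpha]$ by (b). By (c), it approaches $d+\alpha$ exponentially fast in $d$ for fixed $r\ge4$ and $p$. It also approaches $d+\alpha$ for each fixed $d\ge3$ when $r,p\to\infty$ with $\alpha$ fixed, as one sees by taking $k=\min\{p,\lfloor r/2\rfloor\}$. For $d=5$, $r=20$, and $p=5$, it lies in $[9.95,10]$, while the ratio of R-HOSVD is exactly $26$. Thus randomization separates two algorithms whose deterministic versions have the same worst-case ratio $d$ \cite{FG}.

\section{Structure-preserving decompositions}\label{sec:sp}
A Tucker decomposition is structure-preserving if its core is a subtensor of $\ten X$. Such a core inherits properties like sparsity and nonnegativity. The error bound of \cite[Theorem 5.1]{MSK} for this problem grows with the mode sizes $I_j$. Zhang, Fornace, and Lindsey \cite{ZFL} removed that dependence. Their bound on $\E\|\ten X-\hX\|/\opt(\ten X)$ is exponential in $d$, and is at least $2^{d-1}$ however many indices are selected. We obtain the factor $1+\varepsilon$, with a number of indices per mode that depends on neither $d$ nor the mode sizes.

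\subsection{Algorithm}
We replace each orthogonal projector by an unbiased estimate that reads few coordinates. Estimators with the properties below are known from least squares regression \cite{DWH}. We include a short construction.

\begin{lemma}\label{lem:interp}
Let $U\in\R^{n\times k}$ have orthonormal columns, let $Q=UU^\top$, and let $0<\varepsilon\le1$. One can sample a random matrix $\Pi$ with at most $s(k)=k+2k\lceil\log_2(k+1)\rceil+\lceil3k/\varepsilon\rceil$ nonzero columns such that
\[
\E\Pi=Q,\qquad \E[\Pi^\top\Pi]\preceq Q+\varepsilon(I-Q).
\]
\end{lemma}
\begin{proof}
Say that a random matrix $\Pi$ has \emph{level} $\theta$ if $Q\Pi=\Pi$ and $\E\|(I-\Pi)x\|^2\le\theta\|(I-Q)x\|^2$ for all $x$. Draw a set $J$ of $k$ rows with probability $\det(U_J)^2$, and put $\Pi x=UU_J^{-1}x_J$. The volume sampling bound \cite{DW,CK} states that this $\Pi$ has level $k+1$.

Given $\Pi$ of level $\theta$, draw $b$ further independent indices $i_1,\dots,i_b$ with probabilities $\pi_i=Q_{ii}/k$. Let $e_i$ denote the coordinate vectors, and put
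\[
\Gamma=\frac1b\sum_{t=1}^b\frac{Qe_{i_t}e_{i_t}^\top}{\pi_{i_t}},\qquad \Pi'=\Pi+\Gamma(I-\Pi).
\]
Then $Q\Pi'=\Pi'$, and $\Pi'$ has at most $b$ more nonzero columns than $\Pi$. We have $\E\Gamma=Q$ and $\E\|(\Gamma-Q)y\|^2\le(k/b)\|y\|^2$ for fixed $y$. Since $\Pi'-Q=(\Gamma-Q)(I-\Pi)$, it follows that
\begin{equation}\label{eq:refine}
\E\Pi'=Q,\qquad\E\|(\Pi'-Q)x\|^2\le\frac{k\theta}{b}\|(I-Q)x\|^2 .
\end{equation}
By orthogonality, $\Pi'$ has level $1+k\theta/b$. After $\lceil\log_2(k+1)\rceil$ rounds with $b=2k$, the level is at most $3$. One last round with $b=\lceil3k/\varepsilon\rceil$ gives $\E\|\Pi'x\|^2\le\|Qx\|^2+\varepsilon\|(I-Q)x\|^2$ by \eqref{eq:refine}.
\end{proof}

The algorithm first runs untruncated R-STHOSVD to obtain $Q_1,\dots,Q_d$. It then draws $\Pi_j$ for each $Q_j$ as in Lemma~\ref{lem:interp}, independently across the modes. Let $J_j$ index the nonzero columns of $\Pi_j$. The output is
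\[
\hX=\ten X\bigtimes_{j=1}^d\Pi_j=\ten X(J_1,\dots,J_d)\bigtimes_{j=1}^d\Pi_j(:,J_j).
\]

\subsection{Error Analysis}
\begin{theorem}\label{thm:sp}
The core of $\hX$ is a subtensor of $\ten X$ with $|J_j|\le s(\ell_j)$, and
\[
\E\|\ten X-\hX\|^2\le(1+\varepsilon)(1+\alpha)\opt^2(\ten X).
\]
\end{theorem}
\begin{proof}
Condition on $Q_1,\dots,Q_d$, and put $\ten Y=\ten X\bigtimes_jQ_j$. By independence, $\E\hX=\ten Y$. Because $\varepsilon\le1$,
\[
\bigotimes_j\E[\Pi_j^\top\Pi_j]\preceq\bigotimes_j\big(Q_j+\varepsilon(I-Q_j)\big)\preceq\bigotimes_jQ_j+\varepsilon\Big(I-\bigotimes_jQ_j\Big).
\]
Thus $\E\|\hX\|^2\le\|\ten Y\|^2+\varepsilon\|\ten X-\ten Y\|^2$, and
\[
\E\|\ten X-\hX\|^2=\|\ten X\|^2-2\|\ten Y\|^2+\E\|\hX\|^2\le(1+\varepsilon)\|\ten X-\ten Y\|^2 .
\]
Now average over the $Q_j$ and apply Theorem~\ref{thm:st}.
\end{proof}

With $r=\max_jr_j$ and $p=\lceil r/\varepsilon\rceil+1$, we obtain $\E\|\ten X-\hX\|\le(1+\varepsilon)\opt(\ten X)$ from $O(r\varepsilon^{-2}+r\varepsilon^{-1}\log(r/\varepsilon))$ indices per mode. The core is larger than that of \cite{MSK}, which has $\ell_j$ indices in mode $j$. For a sparse tensor, one can avoid dense intermediate cores by taking the $Q_j$ from untruncated R-HOSVD. By Theorem~\ref{thm:h}, the factor $1+\alpha$ then becomes $1+\sum_j\alpha_j$.

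\section{Conclusion}
We have replaced the common bound \eqref{eq:old} for R-HOSVD and R-STHOSVD by separate sharp bounds. Processing the modes independently can incur the sampling penalty in every mode. Processing them sequentially incurs it once, and with deferred truncation and moderate oversampling it disappears from the worst-case constant. We have not determined the exact ratio under full compression outside the cases of Theorem~\ref{thm:sharp}(b), and our lower bounds exclude modes of rank one. The proofs use Gaussian test matrices and do not cover structured sketches such as those of \cite{CW,MLB}.

\end{document}
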